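\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\sU}{\mathscr U}
\newcommand{\wlog}{\omega_{\log}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\GIT}{/\!\!/}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\slope}{sl}

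\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\begin{document}

\title[Compactified GLSM]{Compactified GLSM: The general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Janda, Ruan and Sauvaget realized Witten's $r$-spin class as the virtual cycle of a reduced perfect obstruction theory on a proper stack. Chen, Janda and Ruan extended this to hybrid models with $\infty$-stability and insertions of compact type. We show that such a compactification exists for every gauged linear sigma model in the stable range $2g-2+n>0$. The gauge group, the phase, the signs of the $R$-charges and the stability parameter are arbitrary, the insertions may be broad, and nothing is assumed about the superpotential at infinity.
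\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The compactification problem}

A gauged linear sigma model (GLSM) in the sense of Fan--Jarvis--Ruan \cite{FJR} has three ingredients: a GIT quotient $X=[V^{ss}/G]$ of a vector space, a $\CC^*$-action on $V$ called the $R$-charge, and a superpotential $W$ of charge one whose critical locus in $X$ is proper. Its invariants come from a moduli stack $M$ of Landau--Ginzburg quasimaps. This stack is rarely proper. However, $dW$ defines a cosection $\sigma$ of its obstruction sheaf, and the method of Kiem--Li \cite{KL} localizes the virtual cycle to the proper locus where $\sigma$ vanishes.

Chen--Janda--Ruan--Sauvaget \cite{CJRS} posed the problem of compactifying $M$ so that the obstruction theory and the cosection both extend, and the cosection acquires no new zeros. The localized cycle then becomes an ordinary virtual cycle, to which torus localization \cite{GP} applies. Their main theorem solves the problem for $W=x^r$ with narrow markings. Chen--Janda--Ruan \cite{CJR} solved it for \emph{hybrid targets}, where $X$ is a vector bundle over a proper base and the $R$-charge scales the fibers with positive weights. They use $\infty$-stability and insertions of compact type, and leave other targets and other stability conditions open. In this article we solve the problem for all GLSM.

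\subsection{The main results}

We work with the stability conditions of Chang--Guo--Li--Li--Zhou \cite{CGLLZ}, recalled in \S\ref{ss:quasimaps}. They include all the $\epsilon$-stability conditions of \cite{FJR}, from $0+$ to $\infty$. Fix one of them, as well as a genus $g$, a number $n$ of markings and a degree.

Let $\cI$ be the rigidified inertia stack of $X$. An \emph{insertion} is a projective morphism $Z\to\cI^n$ from a smooth Deligne--Mumford stack on which the function $W(x_1)+\dots+W(x_n)$ vanishes. We do not require $Z$ to be proper. The stack $M_Z=M\times_{\cI^n}Z$ has a cosection with proper degeneracy locus $M_Z(\sigma)$, hence a localized cycle $[M_Z]^\vir_\sigma$.

\begin{theorem}[see \S\ref{ss:proof}]\label{thm:main}
Consider any GLSM, any stability condition and any insertion $Z$, with $2g-2+n>0$. There is a proper log Deligne--Mumford stack $\sU$, whose locus of trivial log structure is $M_Z$, carrying a reduced perfect obstruction theory and a cosection $\sigma^\red$ such that:
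\begin{enumerate}
\item They restrict to the obstruction theory and the cosection of $M_Z$.
\item $\sigma^\red$ is surjective along $\sU\setminus M_Z$.
\item For the inclusion $i\colon M_Z(\sigma)\to\sU$, we have
\[
i_*[M_Z]^\vir_\sigma=[\sU]^\red .
\]
\end{enumerate}
If $Z$ is equivariant for the $R$-charge, then $\sU$ and its reduced theory can be chosen equivariant. The inequality $2g-2+n>0$ is not needed if no $G$-invariant polynomial has negative charge.
\end{theorem}

Call a GLSM \emph{positive} if its ring of invariants $\CC[V]^G$ is generated by elements of positive charge. Every hybrid GLSM is positive. For positive models the compactification is explicit. Let $M_{Z,0}\subset M_Z$ be the closed locus where the generators vanish identically along the curve, and let $r$ be the weight of $W$ under the $R$-charge action.

\begin{theorem}[see \S\ref{ss:positive}]\label{thm:positive}
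If the GLSM is positive and $Z$ is equivariant, then for all $g$ and $n$ one may take
\[
\sU=\big[\big((M_Z\times\Af^1)\setminus(M_{Z,0}\times 0)\big)\big/\Gm\big],
\]
where $\Gm$ acts by the $R$-charge on $M_Z$ and with weight one on $\Af^1$. The virtual cycle that $\sU$ inherits from this presentation satisfies
\[
[\sU]^\vir=[\sU]^\red+r[\Delta]^\red,
\]
where $[\Delta]^\red$ is a reduced virtual cycle of the boundary $\Delta=\sU\setminus M_Z$.
\end{theorem}

\begin{remark}
For narrow markings, $Z$ is a product of proper components of $\cI$. With $W=x^r$ on $[\CC/\mu_r]$, the cycle $[M_Z]^\vir_\sigma$ is then the class of Chang--Li--Li \cite{CLL} which is compactified in \cite{CJRS}. The insertions of \cite{CJR} correspond to taking for $Z$ a product of sectors of the zero section. Broad insertions are obtained by resolving non-proper subvarieties of the hypersurface $\sum W(x_i)=0$, or its components, in the spirit of Chang--Kiem--Li \cite{CKL18}.
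\end{remark}

\begin{example}
Let $G=\Gm$ act on $\CC^6\times\CC^2$ with weights $(1,\dots,1,-2,-4)$. Let $W=p_1f_2(x)+p_2f_4(x)$, where $f_2,f_4$ cut out a smooth complete intersection in $\PP^5$, and give $p_1,p_2$ charge one. In the phase $p\neq0$ the critical locus is $\PP(2,4)$. The $R$-charge acts non-trivially on it, so this phase is not a hybrid target. It is positive, and Theorem~\ref{thm:positive} applies.

At the other extreme, let $W=xy+x^2y^3$ on $\CC^2$, with charges $(2,-1)$. The only critical point is the origin. But $y$ has negative charge, and for every positive grading the leading form of $W$ has non-isolated critical points. Theorem~\ref{thm:main} still applies.
\end{example}

\begin{remark}
Our stack $\sU$ is not the stack of stable log fields of \cite{CJRS,CJR}, even in the $r$-spin case. Outside the setting of Theorem~\ref{thm:positive} it depends on a resolution of singularities, and we give no modular description of it. We do not treat the nonlinear bases that \cite{CJR} also allows, nor the range $2g-2+n\le0$ in the presence of invariants of negative charge.
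\end{remark}

\subsection{The approach}

Two difficulties appear beyond the positive case.

The first is caused by invariants of negative charge. We enlarge the target by a divisor along which these invariants have poles and $W$ vanishes. This creates new critical points. For degree reasons, however, no curve with $2g-2+n>0$ can lie in the new divisor, so the degeneracy locus in the moduli stack does not change.

The second is that $dW$ may be small at infinity. The extended cosection then has base points on the boundary. Blowing them up lowers its order of pole, possibly below zero, and the reduction procedure does not apply to a cosection with a zero. Our main observation is that the $R$-charge provides a whole sequence of completions $\overline M_m$, all quotients of one stack by different subgroups of a two-dimensional torus. The base ideal of the cosection lives on this stack, so it does not depend on $m$. The order of pole, in contrast, is $\deg W+mr$. For large $m$ the pole therefore survives the blow-up.

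\subsection{Earlier work}

The idea of reducing an obstruction theory along the polar divisor of a cosection is due to \cite{CJRS}. The formula comparing the two virtual cycles is due to \cite{CJR}, and was recast in derived geometry by Janda--Li \cite{JL}. Proposition~\ref{prop:reduction} is a version of these results, and we include a proof in the form that we need.

Projective completions of the moduli of $p$-fields were studied by Oh \cite{Oh} and in \cite{JL}. For stable maps to projective space with $p$-fields, Janda--Li list three expected properties: surjectivity of the cosection along the boundary, comparison with the localized cycle, and equivariance. They also ask for an extension to FJRW theory and hybrid models. Theorem~\ref{thm:positive} establishes these properties for all positive GLSM, at the level of classical obstruction theories.

Completion by means of a $\Gm$-action goes back to Simpson \cite{Si} and Hausel \cite{Ha}. The enlargement of the target is an instance of the cuts of Lerman \cite{Le} and Edidin--Graham \cite{EG}. Lemma~\ref{lem:tau} is a truncated form of the factorizations in \cite{PV,CFGKS,FK}. Dividing equations by an exceptional divisor is borrowed from intrinsic blow-ups \cite{KLS}.

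\subsection{Plan}

Section~\ref{sec:moduli} recalls the moduli stacks and their localized cycles. Section~\ref{sec:cut} removes the negative charges and constructs the proper stacks $\overline M_m$. Section~\ref{sec:cosection} extends the cosection and proves the two theorems.

We work over $\CC$, with rational Chow groups. Obstruction theories map to the cotangent complex truncated to degrees $[-1,0]$. Auxiliary smooth stacks need not be separated.

\section{Moduli of Landau--Ginzburg quasimaps}\label{sec:moduli}

\subsection{The targets}

\begin{definition}
A \emph{model} $(V,\Gamma,\varpi,\vartheta,W)$ consists of:
\begin{enumerate}
\item a finite-dimensional representation $V$ of a reductive group $\Gamma$;
\item a surjective character $\varpi\colon\Gamma\to\Gm$, with kernel $G$;
\item a character $\vartheta$ of $\Gamma$ such that $V^{ss}=V^s\ne\emptyset$ for $G$ and $\theta=\vartheta|_G$;
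\item a polynomial $W$ on $V$ with $W(\gamma x)=\varpi(\gamma)W(x)$.
\end{enumerate}
It is a \emph{GLSM} if $[(\Crit W\cap V^{ss})/G]$ is proper.
\end{definition}

The $R$-charge is a central cocharacter $\chi\colon\Gm\to\Gamma$ with $\varpi(\chi(t))=t^r$ and $r>0$. Such a cocharacter exists because $\Gamma$ is reductive, and we fix one.

A polynomial $f$ has \emph{type} $(k,c)$ if $f(\gamma x)=\vartheta(\gamma)^k\varpi(\gamma)^cf(x)$. If $k>0$, its \emph{slope} is $\slope(f)=c/k$. If $k=0$, we call $c$ its \emph{charge}; its weight under $\chi$ is then $rc$. Fix non-constant homogeneous generators $h_1,\dots,h_l$ of $\CC[V]^G$, of charges $c_1,\dots,c_l$. The model is \emph{positive} if all $c_i>0$, and \emph{non-negative} if all $c_i\geq0$. In a GLSM,
\begin{equation}\label{eq:vanish}
h_i=0\ \text{ on }\ \Crit W\cap V^{ss}\qquad\text{whenever } c_i\ne0 .
\end{equation}
Indeed, the set of values of $h_i$ on this locus is finite by properness, and is stable under scaling because of $\chi$.

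\subsection{Stable quasimaps}\label{ss:quasimaps}

A \emph{quasimap} consists of a connected twisted prestable curve $\cC$ with divisor of markings $\Sigma$, a $\Gamma$-bundle $P$ with representable classifying map, an isomorphism $\kappa\colon L_\varpi\cong\wlog$, and a section $u$ of $\cV=P\times_\Gamma V$. Here $L_\lambda$ is the line bundle associated with $P$ and a character $\lambda$. We require $u$ to be semistable outside finitely many non-special points, called \emph{base points}. The \emph{degree} is $\deg L_\vartheta$. If $f$ has type $(k,c)$, then $f(u)$ is a section of $L_\vartheta^k\otimes\wlog^c$.

\begin{definition}[\cite{CGLLZ}]\label{def:stable}
A \emph{stability condition} $(S,A)$ consists of a finite set $S$ of polynomials $f$ of types $(k_f,c_f)$ with $k_f>0$, whose common zero set is $V\setminus V^{ss}$, and a rational number $A>\max_{f\in S}\slope(f)$. A quasimap is \emph{stable} if $L_\vartheta\otimes\wlog^A$ has positive degree on every component, and if at every non-special point $p$,
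\begin{equation}\label{eq:length}
\min_{f\in S}\frac{\ord_pf(u)+c_f}{k_f}\le A .
\end{equation}
\end{definition}

In the language of \cite{CGLLZ}, our sets $S$ are \emph{full}. If $\vartheta$ is a good lift, the $\epsilon$-stability of \cite{FJR} is obtained by taking $A=1/\epsilon$ and letting $S$ consist of generators of types $(k,0)$. For any $\vartheta$, their $0+$-stability is the case $A\gg0$.

Stability is an open condition, by semicontinuity. Let $M$ be the stack of stable quasimaps of fixed genus $g$ and fixed degree, with $n$ markings.

\begin{theorem}[{\cite[Theorems 2.4 and 2.5]{CGLLZ}}]\label{thm:CGLLZ}
The stack $M$ is a separated Deligne--Mumford stack of finite type. It is proper if $V\GIT_\theta G$ is projective. The same holds with $V$ replaced by a closed $\Gamma$-invariant subscheme.
\end{theorem}

Stability does not change if an element of $S$ is replaced by a power, or if $(\vartheta,S,A)$ is replaced by $(\vartheta^e,\{f^e\},eA)$. So we may use rational characters and rational exponents. Nor does it change if $(\vartheta,A)$ is replaced by $(\vartheta\varpi^{-j},A+j)$. Hence we assume from now on that $\vartheta\circ\chi=1$. A polynomial of type $(k,c)$ then has $\chi$-weight $rc$.

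Let $M(\sigma)\subset M$ be the closed locus of quasimaps with values in $\Crit W$. For a GLSM it is proper, by Theorem~\ref{thm:CGLLZ}.

\begin{lemma}\label{lem:indep}
In a GLSM, the stability of a quasimap with values in $\Crit W$ does not depend on $S$.
\end{lemma}

\begin{proof}
Let $w$ be a coordinate at a non-special point $p$, trivialize $P$ over $\CC[[w]]$, and put $\tilde u=\chi(w^{1/r})u(w)$. The left side of \eqref{eq:length} is $\min_f\val(f(\tilde u))/k_f$. By properness of the critical locus, over a finite extension of $\CC((w))$ there is an element $\gamma$ of $G$ such that $\gamma\tilde u$ is integral with semistable reduction. Then $\min_f\val(f(\gamma\tilde u))/k_f=0$. So the left side of \eqref{eq:length} equals $-\val\theta(\gamma)$, whatever $S$ is.
\end{proof}

\subsection{The localized virtual cycle}\label{ss:localized}

We recall the construction of \cite{CLL,FJR}. Write $\pi$ for the projection of the universal curve, and $\omega=\wlog(-\Sigma)$. The residue on the coarse curve trivializes $\wlog|_\Sigma$. This reduces $P|_\Sigma$ to $G$ and defines $\ev\colon M\to\cI^n$.

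The stack $M$ is the truncation of an open part of a derived stack of sections. Relative to the product of $\cI^n$ with the stack of twisted curves, the tangent complex of this derived stack is $R\pi_*(u^*\mathbb T(-\Sigma))$, where $\mathbb T=[\operatorname{Lie}G\to V]$ is the tangent complex of $[V/\Gamma]\to B\Gm$. Derived base change to an insertion $Z$ gives the perfect obstruction theory of $M_Z$.

The differential of $W$ induces
\begin{equation}\label{eq:cosection}
R^1\pi_*\cV(-\Sigma)\twoheadrightarrow R^1\pi_*(u^*\mathbb T(-\Sigma))\xrightarrow{\ dW(u)\ }R^1\pi_*\omega=\cO .
\end{equation}
Since $\sum W(x_i)=0$ on $Z$, this descends to a cosection $\sigma$ of the obstruction sheaf of $M_Z$; we reprove this after Lemma~\ref{lem:tau}. By Serre duality, \eqref{eq:cosection} vanishes at a point exactly when $dW(u)=0$. So the degeneracy locus is $M_Z(\sigma)=M(\sigma)\times_{\cI^n}Z$, which is proper for a GLSM. Note that the obstruction theory and the cosection depend only on the stack $[V/\Gamma]\to B\Gm$ and on $W$. In particular they are compatible with open embeddings of targets.

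We use two facts on localized cycles. Their push-forward is the ordinary virtual cycle \cite[Theorem 1.1]{KL}. They do not change on passing to an open neighborhood of the degeneracy locus, as a special case of \cite[Theorem 2.6]{CKL17}.

Finally, $\Gm$ acts on $M$ and on $\cI$ by applying $\chi(t)$ to $u$. We call $Z$ \emph{equivariant} if it is the pullback of a projective morphism to $[\cI^n/\Gm]$.

\section{Cuts and projective completions}\label{sec:cut}

\subsection{Cutting the target}

Consider a model with a stability condition $(S,A)$, and the action
\[
\rho(t)x=t^a\chi(t)^mx,\qquad a\in\{0,1\},\ m\in\mathbb Z,
\]
on $V$. It commutes with $\Gamma$. If $a=1$, we assume that $S$ consists of homogeneous polynomials. Write $\wt$ for the weight under $\rho$, and $w_i=\wt h_i$. Choose a rational number $b$ with $b>\wt(f)/k_f$ for all $f\in S$.

The \emph{cut} is $V_\rho=V\times\Af^1$, with the action of $\Gamma\times\Gm$ given by
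\[
(\gamma,t)(x,y)=(\gamma\rho(t)x,\,ty),
\]
and with the characters $\varpi(\gamma)$ and $\vartheta(\gamma)t^b$. Let $S_\rho$ consist of the semi-invariants
\begin{equation}\label{eq:Srho}
f\,y^{k_fb-\wt f}\qquad\text{and}\qquad f\,h_i^{(k_fb-\wt f)/w_i},\qquad f\in S,\ w_i>0 .
\end{equation}

\begin{lemma}\label{lem:cut}
For the group $G\times\Gm$ we have
\[
V_\rho^{ss}=V_\rho^s=\{(x,y): x\in V^{ss},\ \text{and $y\ne0$ or $h_i(x)\neq0$ for some $i$ with $w_i>0$}\}.
\]
The common zero set of $S_\rho$ is the complement of this locus.
\end{lemma}

\begin{proof}
The right side is the locus where some element of $S_\rho$ is non-zero, so it is semistable.

Conversely, a semi-invariant is a sum of terms $\phi(x)y^j$, where $\phi$ is a $\theta^k$-semi-invariant of weight $kb-j$. So a semistable point $(x,y)$ has $x\in V^{ss}$. Suppose that $y=0$ and that $h_i(x)=0$ whenever $w_i>0$. Then $\phi(x)\neq0$ for some $\phi$ of weight $kb$ with $k>0$. Every $h_i(\rho(t)x)$ converges as $t\to\infty$. Since $V\GIT_\theta G$ is projective over $\operatorname{Spec}\CC[V]^G$, the image of $\rho(t)x$ has a limit in $V\GIT_\theta G$. Choose $f\in S$ not vanishing at this limit. The function $\phi^{k_f}/f^k$ is regular there. But along $\rho(t)x$ it is a non-zero multiple of $t^{k(k_fb-\wt f)}$, which is unbounded. This is a contradiction.

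If $(\gamma,t)\in G\times\Gm$ fixes a semistable point, then $t=1$ or $t^{w_i}=1$ for some $w_i>0$. So the stabilizers are finite, and all semistable points are stable.
\end{proof}

A quasimap to the cut includes a line bundle $N$ and a section $y$ of $N$. If the slopes in $S_\rho$ are less than $A$, we let $M_\rho$ be the stack of $(S_\rho,A)$-stable quasimaps with $\deg N=0$ and with the same genus, markings and degree as for $M$.

On the open locus of $M_\rho$ where $y$ has no zeros, $y$ trivializes $N$. So this locus parameterizes the quasimaps to $V$ that are stable for the set $S_\rho|_{y=1}$. This set contains $S$, and enlarging $S$ weakens \eqref{eq:length}. We obtain an open embedding
\begin{equation}\label{eq:open}
M\subset M_\rho .
\end{equation}
Since $\deg N=0$, the section $y$ has no zeros as soon as it is not identically zero on any component.

\subsection{Removing the negative charges}

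\begin{proposition}\label{prop:negative}
Consider a GLSM with a stability condition. Suppose that $2g-2+n>0$, or that the GLSM is non-negative. Then there is a non-negative model $(V^+,\Gamma^+,\varpi,\vartheta^+,W^+)$, with a stability condition given by homogeneous polynomials, and an open and closed substack $M^+$ of its moduli stack, such that:
\begin{enumerate}
\item $[V/\Gamma]$ is open in $[V^+/\Gamma^+]$, compatibly with the $R$-charges, the superpotentials and the semistable loci.
\item $M$ is open in $M^+$, and $M^+(\sigma)=M(\sigma)$ as sets.
\end{enumerate}
\end{proposition}

The new model need not have a proper critical locus.

\begin{proof}
First replace $S$ by the set of homogeneous components of its elements. This weakens \eqref{eq:length}, so $M$ is open in the new moduli stack. By Lemma~\ref{lem:indep}, $M(\sigma)$ is unchanged. If the GLSM is non-negative, we are done.

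Otherwise let $V^+$ be the cut for $\rho=\chi^{-1}$, with $R$-charge $(\chi,1)$ and superpotential
\[
W^+(x,y)=y^rW(x).
\]
Here $w_i=-rc_i$, so only the $h_i$ of negative charge occur in \eqref{eq:Srho}. Multiplying by them lowers the slope. Thus $M^+=M_\rho$ is defined, and contains $M$ by \eqref{eq:open}. The invariants of the cut are spanned by the products $hy^{rc}$, where $h\in\CC[V]^G$ has charge $c\geq0$. So the new model is non-negative. The locus $y\neq0$ gives (1).

It remains to determine $M^+(\sigma)$. The critical locus of $W^+$ lies in the union of $\{y=0\}$ and $\Crit W\times\Af^1$. These two closed sets are disjoint inside $V_\rho^{ss}$, by \eqref{eq:vanish} and Lemma~\ref{lem:cut}. The complement of the base points in $\cC$ is connected. Hence a quasimap in $M^+(\sigma)$ lies entirely in one of the two sets.

Suppose that $y=0$ on $\cC$. By Lemma~\ref{lem:cut}, on each component there is an $i$ with $c_i<0$ such that $h_i(u)\neq0$. This is a section of $(N^r\otimes\wlog^{-1})^{-c_i}$. So $N^r\otimes\wlog^{-1}$ has non-negative degree on each component. Its total degree is $-(2g-2+n)<0$, a contradiction.

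Thus the quasimap lies in $\Crit W\times\Af^1$, and $y$ is non-zero away from the base points. Then $y$ has no zeros, and we have a quasimap to $\Crit W$ which is stable for $S_\rho|_{y=1}$. It belongs to $M(\sigma)$ by Lemma~\ref{lem:indep}.
\end{proof}

\subsection{Projective completions}

Now consider a non-negative model, in one of the following two situations:
\begin{enumerate}
\item[(I)] $S$ consists of homogeneous polynomials, $a=1$ and $m\gg0$.
\item[(II)] The model is positive, $a=0$ and $m=1$.
\end{enumerate}
In both, $w_i=a\deg h_i+mrc_i>0$ for all $i$, and $\rho$ acts on $M$. Let $M_0\subset M$ be the closed locus where all $h_i(u)$ vanish identically. Let $z$ be a coordinate of weight one on $\Af^1$, and set
\[
\widetilde M=(M\times\Af^1)\setminus(M_0\times0),\qquad
\overline M_m=[\widetilde M/\Gm].
\]
The slice $z=1$ identifies $M$ with the open substack $z\ne0$ of $\overline M_m$. Observe that $\widetilde M$ does not depend on $m$.

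\begin{proposition}\label{prop:proper}
$\overline M_m$ is a proper Deligne--Mumford stack.
\end{proposition}

\begin{proof}
\step{1}{A proper ambient stack}
Choose a rational $A'$ with $\max_S\slope<A'<A$, and put $b=mrA'$. For $f\in S$,
\[
\wt(f)/k_f=a\deg(f)/k_f+mr\slope(f)<b,
\]
because $a=0$ or $m\gg0$. So the cut is defined. An element of the second kind in \eqref{eq:Srho} has weight $k_fb$. By the same formula its slope is at most $A'$. Thus $M_\rho$ is defined.

As all $w_i$ are positive, the cut has only constant invariants, and its GIT quotient is projective. By Theorem~\ref{thm:CGLLZ}, $M_\rho$ is proper. As all $c_i\ge0$, the elements of the second kind do not lower the minimum in \eqref{eq:length}. Therefore $M$ is exactly the locus in $M_\rho$ where $y$ has no zeros.

\step{2}{The valuation of a pluricanonical form}
Let $R$ be a discrete valuation ring with fraction field $K$. We allow finite extensions throughout, extending the valuation without renormalizing it. Let $\eta$ be a section of $\wlog^c$ on a pointed prestable curve over $K$, with $c\ge0$. Given a prestable model $C$ over $R$, let $\val(\eta)$ be the least order of $\eta$ along a component of the closed fiber. The closed fiber is reduced, so $\eta$ is regular on $C$ if and only if $\val(\eta)\geq0$.

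We claim that $\val(\eta)$ does not depend on $C$. Two models $C_1,C_2$ are dominated by a third model $C_3$, namely the stable map limit in $C_1\times_RC_2$. The morphisms $p_j\colon C_3\to C_j$ contract rational trees. Hence $Rp_{j*}\cO(-\Sigma)=\cO(-\Sigma)$, and by duality $p_{j*}\wlog=\wlog$. This gives maps $p_j^*\wlog\to\wlog$. They are isomorphisms on the generic fiber and at the generic points of the components that are not contracted. Since $c\geq0$, a form regular on $C_1$ is regular on $C_3$, and then on $C_2$. Applying this to scalar multiples of $\eta$ proves the claim.

\step{3}{Limits in $M$}
For $\xi\in M(K)$, the sections $h_i(u)$ of $\wlog^{c_i}$ descend to the coarse curve. Put
\[
\nu(\xi)=\min_i\ \val(h_i(u))/w_i\ \in\ \mathbb Q\cup\{\infty\}.
\]
If $\xi$ extends to an $R$-point of $M$, then $\nu(\xi)\geq0$ by Step 2, and the limit lies in $M_0$ exactly when $\nu(\xi)>0$.

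Conversely, suppose $\nu(\xi)\ge0$. Extend $\xi$ to an $R$-point of $M_\rho$, with sections $(u',y)$. Over $K$ we have $h_i(u)=h_i(u')/y^{w_i}$. Assume that $y$ vanishes on a component of the closed fiber. By Lemma~\ref{lem:cut}, some $h_i(u')$ is non-zero at its generic point. Then $h_i(u)$ has a pole there, contrary to $\nu(\xi)\ge0$. So $y$ has no zeros, and the limit lies in $M$.

\step{4}{The valuative criterion}
For $(\xi,z)\in\widetilde M(K)$, the number $\mu=\min(\nu(\xi),\val z)$ is finite. By Step 3, the point extends to $\widetilde M(R)$ if and only if $\mu=0$. The action of $t\in K^*$ adds $\val t$ to $\mu$. Hence every $K$-point of $\overline M_m$ has a limit.

Suppose that two $R$-points of $\widetilde M$ become isomorphic over $K$ after acting by $t\in K^*$. Then $\val t=0$, so $t\in R^*$, and the isomorphism extends because $\widetilde M$ is separated. Thus the diagonal of $\overline M_m$ is proper. It is also affine, hence finite. The stack is of finite type and the characteristic is zero, so the proposition follows.
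\end{proof}

\section{The extended cosection and the reduced theory}\label{sec:cosection}

\subsection{A global chart}

Consider any model with a stability condition. Let $\delta\geq0$ bound the degree of $W$, and set
\[
\widetilde W(x,z)=z^\delta W(x/z).
\]
For each $z$, this is a polynomial of type $(0,1)$ on $V$. The torus $T=\Gm^2$ acts on $V\times\Af^1$ by
\[
(t_1,t_2)(x,z)=(t_1\chi(t_2)x,\ t_1z),
\]
and $\widetilde W$ has character $t_1^\delta t_2^r$. If $S$ consists of homogeneous polynomials, then $T$ acts on $M$. Otherwise, the equivariance statements below refer to the second factor of $T$ only.

\begin{lemma}\label{lem:chart}
There are a smooth Deligne--Mumford stack $\fY$ of finite type, a smooth morphism $\ev\colon\fY\to\cI^n$, and a section $s$ of a vector bundle $E$ on $\fY$, all $T$-equivariant, such that $M$ is the zero locus of $s$. For every insertion $Z$, the obstruction theory of $M_Z$ is that of the zero locus of $s$ in the smooth stack $\fY_Z=\fY\times_{\cI^n}Z$.
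\end{lemma}

\begin{proof}
The stack of tuples $(\cC,\Sigma,P,\kappa)$ is a smooth Artin stack. Let $\fB$ be an open substack of finite type which contains the image of $M$, and over which $L_\vartheta\otimes\wlog^A$ has positive degree on all components. Let $\cL$ be a large and divisible power of this bundle. It descends to a relatively very ample bundle on the coarse curve, and we may assume that $\cL$ and $\cV(-\Sigma)\otimes\cL$ are $\pi$-acyclic.

Tensoring the subbundle $\cO\subset\cL\otimes\pi^*(\pi_*\cL)^\vee$ with $\cV(-\Sigma)$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:resolution}
0\to\cV(-\Sigma)\to\cA_0\to\cB\to0
\end{equation}
in which $\cA_0$ and $\cB$ are $\pi$-acyclic. Pushing out along $\cV(-\Sigma)\to\cV$ gives a $\pi$-acyclic bundle $\cA$ with exact sequences
\[
0\to\cV\to\cA\to\cB\to0,\qquad 0\to\cA_0\to\cA\to\cV|_\Sigma\to0 .
\]
On the total space of $\pi_*\cA$, let $E$ be the pullback of $\pi_*\cB$, and $s$ its tautological section. The derived zero locus of $s$ is the derived stack of sections of $\cV$. The surjection $\pi_*\cA\to\pi_*(\cV|_\Sigma)$ extends the restriction of sections to $\Sigma$.

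We obtain $\fY$ by removing three closed sets from this total space: the zeros of $s$ that are not in $M$, the points with an unstable value at a marking, and the points with infinite stabilizer. The values at the markings define $\ev$.

The stack $\cI$ is open in a vector bundle over the rigidified cyclotomic inertia stack of $BG$. The latter is a disjoint union of classifying stacks, so $\fB$ is smooth over its $n$-th power. Since $\pi_*\cA\to\pi_*(\cV|_\Sigma)$ is surjective, $\ev$ is smooth. The statement on obstruction theories follows by derived base change. Finally, $T$ acts linearly on $\cV$ over $\fB$, and every step is equivariant.
\end{proof}

\subsection{The cosection on the chart}

We next extend \eqref{eq:cosection} from $M$ to the chart, modulo Koszul relations. On $\fY\times\Af^1$, let
\[
\cN=\operatorname{coker}\big(\iota_s\colon\Lambda^2E^\vee\to E^\vee\big),
\]
where $\iota_s$ is contraction with $s$. Let $\partial\colon\cN\to\cO$ be evaluation on $s$. Over $M\times\Af^1$ we have $\cN=E^\vee$ and $\partial=0$.

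\begin{lemma}\label{lem:tau}
There is a global section $\tau$ of $\cN$ such that:
\begin{enumerate}
\item $\partial\tau=\sum_i\widetilde W(\ev_i,z)$.
\item Over $M\times\{z\}$, it is the composition of the surjection $E\to R^1\pi_*\cV(-\Sigma)$ with the map \eqref{eq:cosection} for $\widetilde W(\cdot,z)$.
\item It is $T$-homogeneous, with character $t_1^\delta t_2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $z$ and $\pi^*$ from the notation. Local sections $v,v'$ of $\cN$ satisfy $\partial(v)v'=\partial(v')v$. So the product $vv':=\partial(v)v'$ makes $\cO\oplus\cN$ a commutative algebra, and $1\oplus\partial$ is an algebra homomorphism to $\cO$. We may therefore evaluate $\widetilde W$ on local sections of $\cV\otimes(\cO\oplus\cN)$.

On the universal curve, let $\mathbf a$ be the tautological section of $\cA$. Let $q$ be the section of $\cB\otimes\cN$ defined by the evaluation map $E\to\cB$. Then $\partial q$ is the image of $\mathbf a$ in $\cB$. On an \'etale cover of the curve, lift $q$ to sections $q_\alpha$ of $\cA_0\otimes\cN$, and put
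\[
u_\alpha=\mathbf a-\partial q_\alpha\in\cV,\qquad v_{\alpha\beta}=q_\alpha-q_\beta\in\cV(-\Sigma)\otimes\cN .
\]
Then $u_\beta=u_\alpha+\partial v_{\alpha\beta}$, and the values of $u_\alpha$ along $\Sigma$ are given by $\ev$. Define
\[
\tau_{\alpha\beta}=\widetilde W(u_\alpha+v_{\alpha\beta})-\widetilde W(u_\alpha)\in\wlog\otimes\cN .
\]
This vanishes along $\Sigma$. As $\Sigma$ is flat over the base, it is a section of $\omega\otimes\cN$.

In the expansion of
\[
\tau_{\alpha\gamma}-\tau_{\alpha\beta}=\widetilde W(u_\alpha+v_{\alpha\beta}+v_{\beta\gamma})-\widetilde W(u_\alpha+v_{\alpha\beta}),
\]
every monomial contains a coordinate of $v_{\beta\gamma}$. By the definition of the product, we may replace $v_{\alpha\beta}$ by $\partial v_{\alpha\beta}$ in each of them. The result is $\tau_{\beta\gamma}$. So $(\tau_{\alpha\beta})$ is a cocycle, and it defines a section
\[
\tau\ \text{ of }\ R^1\pi_*(\omega\otimes\cN)=R^1\pi_*\omega\otimes\cN=\cN .
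\]
Any two systems of lifts are both contained in their union. Hence $\tau$ does not depend on the lifts, which gives (3).

We have $\partial\tau_{\alpha\beta}=\widetilde W(u_\beta)-\widetilde W(u_\alpha)$. Thus $\partial\tau$ is the image of $(\widetilde W(\ev_i))_i$ under the connecting map $\pi_*(\wlog|_\Sigma)\to R^1\pi_*\omega$. That map is the sum of the residues, which gives (1).

Over $M$ all products in $\cN$ vanish, and $u_\alpha=u$. So $\tau_{\alpha\beta}=d\widetilde W(u)\,v_{\alpha\beta}$. The cocycle $(v_{\alpha\beta})$ represents the connecting map $E\to R^1\pi_*\cV(-\Sigma)$ of \eqref{eq:resolution}, up to a sign convention that plays no role. This gives (2).
\end{proof}

Thus $\tau$ lifts locally to homomorphisms $E\to\cO$, and two lifts differ locally by $\iota_s\lambda$ with $\lambda\in\Lambda^2E^\vee$. On $\fY_Z\times\{1\}$, every lift kills $s$ by (1). Differentiating shows that $\tau\circ ds=0$ on $M_Z$. So $\tau$ descends to the obstruction sheaf, where it is the cosection $\sigma$.

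\subsection{Reduction along a polar divisor}

The following is the form in which we use the reduction of \cite{CJRS,CJR}; compare also \cite[Theorem 3.4.2]{JL}.

\begin{proposition}\label{prop:reduction}
Let $\fZ$ be a smooth Deligne--Mumford stack of finite type with a simple normal crossings divisor $B=\bigcup B_j$, and let $D=\sum a_jB_j$ with all $a_j\ge0$. Let $\sU$ be the zero locus of a section $s$ of a vector bundle $E$, and put $\Delta_j=\sU\cap B_j$. Suppose that
\[
\tau\colon E|_\sU\to\cO(D)|_\sU
\]
is surjective along $\sU\cap B$, and extends locally to a homomorphism on $\fZ$ that kills $s$.

Then $\sU$ has a perfect obstruction theory with a cosection $\sigma^\red$ which is surjective along $\sU\cap B$. Away from $B$, they are the theory of the zero locus and the cosection induced by $\tau$. Moreover, the virtual cycle $[\sU]^\vir$ of the zero locus and the cycle $[\sU]^\red$ of the new theory satisfy
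\begin{equation}\label{eq:second}
[\sU]^\vir=[\sU]^\red+\sum_ja_j[\Delta_j]^\red,
\end{equation}
where $[\Delta_j]^\red$ is the virtual cycle of $\Delta_j\subset B_j$ with obstruction bundle $\ker(\tau|_{\Delta_j})$.
\end{proposition}

\begin{proof}
Let $1_D$ be the canonical section of $\cO(D)$. The map
\[
(\tau,-1_D)\colon E|_\sU\oplus\cO_\sU\longrightarrow\cO(D)|_\sU
\]
is surjective, because of $\tau$ along $B$ and because of $1_D$ elsewhere. So its kernel $E^\red$ is a vector bundle of the same rank as $E$.

Let $I$ be the ideal of $\sU$. The surjection $(s,0)\colon E^\vee|_\sU\oplus\cO_\sU\to I/I^2$ kills the image of $\cO(-D)$, since the local extensions of $\tau$ kill $s$. Hence it factors through a surjection $(E^\red)^\vee\to I/I^2$. Therefore
\[
\big[(E^\red)^\vee\to\Omega_\fZ|_\sU\big]\longrightarrow\big[I/I^2\to\Omega_\fZ|_\sU\big]
\]
is a perfect obstruction theory. The second projection $E^\red\to\cO_\sU$ is a section of $(E^\red)^\vee$ that maps to zero in $I/I^2$. So it defines a cosection $\sigma^\red$.

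Away from $D$, the bundle $E^\red$ is the graph of $\tau$, and we recover $E$ and $\tau$. At a point of $D$ the vector $(0,1)$ lies in $E^\red$. Thus $\sigma^\red$ is surjective along all of $\sU\cap B$.

For \eqref{eq:second}, let $C\subset E|_\sU$ be the normal cone. The linear form $\tau$ vanishes on $C$. We compute $[\sU]^\vir$ by intersecting $C\times\Af^1$ with the zero section of $E|_\sU\oplus\cO$, and we first intersect with the divisor $E^\red$. On $C\times\Af^1$ the equation of this divisor is the product of $1_D$ with the coordinate of $\Af^1$. So the intersection is
\[
[C\times0]+\sum_ja_j\,(B_j\cdot[C])\times\Af^1 .
\]
The first term gives $[\sU]^\red$. If $a_j>0$, then $E^\red|_{\Delta_j}=\ker(\tau|_{\Delta_j})\oplus\cO$. Also $B_j\cdot[C]=[C_{\Delta_j/B_j}]$ in the Chow group of $C|_{\Delta_j}$, by \cite[Lemma 3.16]{Vi}. So the $j$-th term gives $a_j[\Delta_j]^\red$.
\end{proof}

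\subsection{Proof of Theorem \ref{thm:positive}}\label{ss:positive}

We are in situation (II). The stack $\sU$ of the theorem is projective over $\overline M_1$. By Proposition~\ref{prop:proper}, it is a proper Deligne--Mumford stack. Let $\fZ$ be the Deligne--Mumford locus of the smooth stack
\[
\big[\big((\fY_Z\times\Af^1)\setminus(M_{Z,0}\times0)\big)\big/\Gm\big],
\]
and let $B$ be the divisor $z=0$. Then $E$ and $s$ descend to $\fZ$, with zero locus $\sU$. We give $\sU$ the log structure induced by $B$.

Pull back $\tau|_{\fY\times\{1\}}$ along the projection $\fY_Z\times\Af^1\to\fY$. It has weight $r$, so it descends with values in $\cO(rB)$, and its local lifts kill $s$. On $M_Z\times\Af^1$ it vanishes exactly along $M_Z(\sigma)\times\Af^1$. By \eqref{eq:vanish} we have $M_Z(\sigma)\subset M_{Z,0}$. So it is surjective along $\sU\cap B$.

Proposition~\ref{prop:reduction} with $D=rB$ now gives (1) and (2) of Theorem~\ref{thm:main}, and the formula for $[\sU]^\vir$. By the two facts recalled in \S\ref{ss:localized},
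\begin{equation}\label{eq:compare}
[\sU]^\red=i_*[\sU]^\red_{\sigma^\red}=i_*[M_Z]^\vir_\sigma .
\end{equation}
The $R$-charge acts on the factor $\fY_Z$ and commutes with every step, so the construction is equivariant. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Let $M\subset M^+$ be as in Proposition~\ref{prop:negative}. We apply Proposition~\ref{prop:proper}, in situation (I), and Lemmas~\ref{lem:chart} and~\ref{lem:tau} to $M^+$. From now on $\fY,E,s,\tau$ and $\delta$ refer to the model $V^+$. Set
\[
\widetilde\fY=(\fY\times\Af^1)\setminus(M_0^+\times0).
\]
The zero locus of $s$ in $\widetilde\fY$ is $\widetilde M^+$. For all large $m$, its quotient $\overline M{}^+_m$ by the subgroup $T_m=\{(t,t^m)\}\subset T$ is a proper Deligne--Mumford stack.

\step{1}{The base ideal}
Let $J\subset\cO_{\widetilde\fY}$ be the ideal generated by the coordinates of $s$ and of a local lift of $\tau$. It does not depend on the lift, and it is $T$-invariant. By Lemma~\ref{lem:tau}(2), its zero set consists of the points $(\xi,z)\in\widetilde M^+$ such that $\xi$ takes values in the critical locus of $\widetilde W^+(\cdot,z)$.

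Let $Q$ be the part of this set where $z\neq0$, and $Q_\infty$ the part where $z=0$. By Proposition~\ref{prop:negative}(2), the slice $z=1$ of $Q$ is $M(\sigma)$. So for any large $m$, $Q$ is the preimage of $M(\sigma)\subset\overline M{}^+_m$. Since $M(\sigma)$ is proper and $\overline M{}^+_m$ is separated, $Q$ is closed.

Thus $Q$ and $Q_\infty$ are disjoint closed sets. Let $J_\infty$ be the $T$-invariant ideal which equals $J$ away from $Q$ and is the unit ideal away from $Q_\infty$. By the Nullstellensatz, there is an integer $\ell\geq 0$ with
\begin{equation}\label{eq:null}
z^\ell\in J_\infty .
\end{equation}
Neither $J_\infty$ nor $\ell$ depends on $m$.

\step{2}{The choice of completion}
Now fix $m$ large enough for Proposition~\ref{prop:proper}, and such that
\begin{equation}\label{eq:m}
\delta+mr\ge2\ell .
\end{equation}
Let $\overline\fY$ be the Deligne--Mumford locus of $[\widetilde\fY/T_m]$, and let $H$ be the divisor $z=0$. Then $\overline\fY\setminus H=\fY$. The data $E,s,J_\infty$ descend to $\overline\fY$, and the zero locus of $s$ is $\overline M{}^+_m$. By Lemma~\ref{lem:tau}(3), $\tau$ descends to a section of $\cN\otimes\cO((\delta+mr)H)$.

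\step{3}{Principalization}
Remove from $\fY$ the closed set $M^+\setminus M$, as well as the points whose evaluation is not in the inertia stack $\cI^n$ of the original model. Call the result $\fY^\circ$, and put $\fY^\circ_Z=\fY^\circ\times_{\cI^n}Z$. This is a smooth stack in which $s$ cuts out $M_Z$. By Proposition~\ref{prop:negative}(1) and \S\ref{ss:localized}, the obstruction theory and the cosection that $s$ and $\tau$ induce on $M_Z$ are the original ones.

Embed $\fY_Z^\circ$ as a closed substack of $\PP(\mathcal F)$, for a coherent sheaf $\mathcal F$ on $\fY^\circ$. Extend $\mathcal F$ to $\overline\fY$ by \cite[Corollaire 15.5]{LMB}, and take the closure of each component of $\fY_Z^\circ$. Resolve these closures. Then principalize $J_\infty$ together with the ideal of the complement of $\fY_Z^\circ$. We use algorithms that are functorial for smooth morphisms \cite[Theorems 3.35 and 3.36]{Ko}, so they apply to stacks.

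We obtain a smooth stack $\fZ$, projective over $\overline\fY$, with the following properties. The preimage of $\fY^\circ$ is $\fY_Z^\circ$. Its complement is a simple normal crossings divisor $B$. Finally, $J_\infty\cO_\fZ=\cO(-F)$ for an effective divisor $F$. We still write $H$ for the pullback of $H$; it is supported on $B$. By \eqref{eq:null} we have $F\le\ell H$. So \eqref{eq:m} shows that
\[
D=(\delta+mr)H-2F
\]
is an effective divisor supported on $B$.

\step{4}{The compactification}
The coordinates of $s$ and of the local lifts of $\tau$ lie in $J_\infty$. Dividing both by the equation of $F$, we get a section and local homomorphisms
\[
s'\in\Gamma(\fZ,E(-F)),\qquad \tau'\colon E(-F)\longrightarrow\cO(D).
\]
Define $\sU$ to be the zero locus of $s'$, with the log structure induced by $B$. It is closed in the preimage of $\overline M{}^+_m$, so it is a proper Deligne--Mumford stack. By construction $\sU\setminus B=M_Z$.

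We check the hypotheses of Proposition~\ref{prop:reduction}. If two lifts of $\tau$ differ by $\iota_s\lambda$, then the corresponding maps $\tau'$ differ by $\iota_{s'}\lambda$. This vanishes on $\sU$, so $\tau'|_\sU$ is globally defined. By Lemma~\ref{lem:tau}(1) and the definition of an insertion, $\tau'(s')=0$ on $\fY^\circ_Z$. This open substack is dense in $\fZ$, so $\tau'(s')=0$ everywhere.

The preimage of $M(\sigma)$ in $\fZ$ is closed and lies in $\fY_Z^\circ$. Hence $J\cO_\fZ=\cO(-F)$ near $B$. This means that the coordinates of $s'$ and $\tau'$ generate the unit ideal near $B$. As $s'$ vanishes on $\sU$, the map $\tau'$ is surjective along $\sU\cap B$.

\step{5}{Conclusion}
Proposition~\ref{prop:reduction}, applied to $(\fZ,B,D,E(-F),s',\tau')$, gives the reduced theory and the cosection with properties (1) and (2). Property (3) follows as in \eqref{eq:compare}. We also obtain the formula \eqref{eq:second} for $\sU$.

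The second factor of $T$ acts on $\overline\fY$ and preserves $\fY^\circ$, $E$, $s$ and $J_\infty$. It scales $\tau$ by a character. If $Z$ is equivariant, we choose $\mathcal F$ and its extension on the quotient stacks by this action. Functorial resolution then makes $\fZ$ equivariant. The bundle $E^\red$ is equivariant once the trivial summand in its definition is given the character of $\tau$. So $\sU$ and its reduced theory are equivariant.

The inequality $2g-2+n>0$ was used only in Proposition~\ref{prop:negative}, and there only when some invariant has negative charge. \qed

\end{document}
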